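\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Og}{\mathrm{O}}
\newcommand{\id}{\mathrm{id}}

\title{Conformal Schwarzian derivatives in all degrees\\ and at all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cS^k_\delta$ be the space of symbols of degree $k$ and weight $\delta$
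on a conformal manifold $M$ of dimension $n$. A conformal Schwarzian
derivative is a non-trivial 1-cocycle on $\Diff(M)$, with values in
differential operators $\cS^k_\delta\to\cS^m_\delta$, that is built from the
conformal class alone. We classify these derivatives. For $n\ge3$ one exists if
and only if $k\ge2$, $k-m\in\{1,2\}$ and $\delta$ avoids an explicit finite set.
We give it by a closed formula on every curved manifold and determine its
kernel. On a conformally flat manifold it is unique up to a factor, with no
continuity assumption. We also settle the case of surfaces, where the only
derivative with $k-m=2$ that needs no M\"obius structure occurs at
$(k,m,\delta)=(3,1,1)$.
\end{abstract}

\section{Introduction}

The classical Schwarzian derivative
\[
S(f)=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2
\]
of a diffeomorphism of the projective line has two basic features.

(i) It satisfies $S(f\circ h)=h^*S(f)+S(h)$, and this 1-cocycle is not a
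coboundary.

(ii) It is zero precisely on M\"obius transformations.

\smallskip
Following the projective construction of \cite{BO}, Bouarroudj \cite{B1}
carried these features over to a pseudo-Riemannian manifold $(M,g)$ of
signature $(p,q)$ and dimension $n=p+q$. Let $\cS^k_\delta$ be the space of
symmetric contravariant $k$-tensor fields with values in $\delta$-densities.
He found two 1-cocycles on $\Diff(M)$ that depend only on the conformal class
of $g$. Their values are differential operators
$\cS^k_\delta\to\cS^m_\delta$ with $(k,m)=(2,1)$ and $(2,0)$. In \cite{B2} he
extended them to $m=k-1$ and $m=k-2$ for every $k\geq2$, for almost all
$\delta$. To our knowledge this is the best result so far. It does not say
which weights have to be excluded, whether other pairs $(k,m)$ can occur, or
whether the derivatives are unique.

We answer these questions. Put $d=k-m$ and, with $s$ an integer,
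\begin{align*}
\Sigma_1(k)&=\Big\{\tfrac{2s}{n}:\ 1\le s\le\tfrac k2\Big\}\cup
 \Big\{1+\tfrac{2(k-s)-2}{n}:\ 0\le s\le\tfrac{k-1}2\Big\},\\
\Sigma_2(k)&=\Big\{\tfrac{2s-1}{n}:\ 2\le s\le\tfrac k2\Big\}\cup
 \Big\{1+\tfrac{2(k-s)-3}{n}:\ 0\le s\le\tfrac{k-2}2\Big\}\cup
 \Big\{\tfrac12+\tfrac{k-1}{n}\Big\}.
\end{align*}
For $n\ge3$, call the triple $(k,m,\delta)$ \emph{admissible} if
\[
k\ge2,\qquad d\in\{1,2\},\qquad \delta\notin\Sigma_d(k).
\]
Our results are the following.

(a) For every admissible triple, a closed formula defines a non-trivial
conformally invariant cocycle $\cC_d$ on every $(M,g)$. Its kernel consists
exactly of the diffeomorphisms that preserve $g$ up to a factor
(Theorem~\ref{exist}).

(b) On a conformally flat manifold, any cocycle that vanishes on conformal maps
is a constant multiple of $\cC_d$ if the triple is admissible, and a coboundary
otherwise (Theorem~\ref{class}). The cocycle is not assumed to be continuous or
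to be a differential expression. This gives the cohomology relative to the
conformal group and algebra, and classifies all natural formulas on curved
manifolds (Corollaries~\ref{relative} and~\ref{natural}).

(c) On surfaces the problem has two versions, with and without a M\"obius
structure. Theorem~\ref{surf} solves both.

\smallskip
For $k=2$ the excluded sets are $\{\frac2n,\,1+\frac2n\}$ and
$\{\frac12+\frac1n,\,1+\frac1n\}$. Theorems 3.1 and 3.2 of \cite{B1} exclude
only the first weight of each pair, so their non-triviality statements need a
correction; see Remark~\ref{correction}.

Several ingredients come from earlier work. The first cohomology of $\Vect(M)$
with these coefficients, and its projective relative version, were computed by
Lecomte and Ovsienko \cite{LO} for $\delta=0$, and for general $\delta$ in
\cite{B2}. Proposition~\ref{vect} is a form of that computation, which we prove
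directly. The elements of $\Sigma_d(k)$ are among the critical weights of the
conformally equivariant quantization \cite{DLO}, determined by \v Silhan
\cite{Si} and Michel \cite{Mi}. The idea that invariant operators on symbols
produce the obstructions is taken from \cite{Mi}. The numbers $w_\pm$ below are
a case of Fegan's conformal weights \cite{Fe}. Lemma~\ref{reg} uses the gluing
technique of the nonlinear Peetre theorem \cite{Sl}, in the spirit of
\cite{ET}.

\section{Differential operators and symbols}

Throughout, $M$ is connected and $n\ge2$. Repeated indices are summed.

\subsection{Symbols and cocycles}

We regard an element of $\cS^k_\delta$ as a homogeneous polynomial of degree
$k$ in the covector $\xi$. Put $\sigma^a=\partial/\partial\xi_a$, and
$\sigma(\eta)=\eta_a\sigma^a$ for a covector $\eta$. A vector field acts by
\[
L_X=X^a\partial_a-(\partial_aX^b)\,\xi_b\sigma^a+\delta\,\partial_aX^a .
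\]
Fix $k,m\ge0$ and $\delta\in\R$. Let $\cD$ be the space of linear differential
operators $\cS^k_\delta\to\cS^m_\delta$ with smooth coefficients and locally
finite order. Diffeomorphisms act on $\cD$ by pull-back. A \emph{cocycle} is
any map $C:\Diff(M)\to\cD$ such that
\[
C(f\circ h)=h^*C(f)+C(h).
\]
The coboundary of $\phi\in\cD$ is $\partial\phi:f\mapsto f^*\phi-\phi$. We use
the same notation for the coboundary $X\mapsto[L_X,\phi]$ on $\Vect(M)$. If $M$
has a conformal structure, we call $C$ \emph{conformal} if $C(f)$ vanishes on
every open set on which $f$ is conformal.

All connections are torsion-free. They form an affine space over the tensor
fields $\ell=(\ell^e_{ab})$ symmetric in $a,b$. Put $\ell_a=\ell^b_{ab}$ and
\[
N_\ell=\ell^e_{ab}\,\xi_e\sigma^a\sigma^b,\qquad I_\ell=\ell_a\sigma^a,\qquad
\Lambda_\ell=N_\ell+(1-\delta)I_\ell .
\]
On symbols, $\nabla_a=\partial_a+\Gamma^e_{ab}\xi_e\sigma^b-\delta\Gamma^b_{ab}$.
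Hence the divergence $D=\sigma^a\nabla_a$ satisfies
\begin{equation}\label{varD}
D^{\nabla+\ell}=D^\nabla+\Lambda_\ell .
\end{equation}

\subsection{Invariant operators on $\R^n$}

Give $\R^n$ its flat connection. Write $N_X,I_X,\Lambda_X$ for the operators
attached to $L_X\nabla=(\partial_a\partial_bX^e)$, and put
$J_X=(\partial_a\partial_bX^e)\sigma^a\sigma^b\partial_e$. By (\ref{varD}),
$[L_X,D]=\Lambda_X$. Call $X$ \emph{quadratic} if its coefficients are quadratic
forms. In that case $[D,\Lambda_X]=J_X$ and $[D,J_X]=0$, so
\begin{equation}\label{Dr}
[L_X,D^r]=r\Lambda_XD^{r-1}+\tbinom r2J_XD^{r-2}.
\end{equation}
We abbreviate $\rho=\sigma^1$, and often use the field
\[
X_0=\tfrac12(x^1)^2\partial_2,\qquad
N_{X_0}=\xi_2\rho^2,\quad I_{X_0}=0,\quad J_{X_0}=\rho^2\partial_2 .
\]
We refer to $d=0$ and to $(k,m,\delta)=(1,0,1)$ as the \emph{special cases}.

\begin{lem}\label{inv}
On a connected open subset of $\R^n$, an operator $\cS^k_\delta\to\cS^m_\delta$
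that commutes with affine vector fields is a constant multiple of $D^d$ (zero
if $d<0$). The operator $D^d$ commutes with all vector fields exactly in the
special cases.
\end{lem}

\begin{proof}
Translations make the coefficients constant, the Euler field makes the operator
homogeneous of order $d$, and Weyl's theorem \cite{We} leaves only $D^d$. If
$d\ge2$, then $[L_{X_0},D^d]$ is non-zero modulo $\xi_2$ by (\ref{Dr}). If
$d=1$ and $k\ge2$, it equals $\xi_2\rho^2\ne0$. If $d=k=1$, then
$[L_X,D]=(1-\delta)I_X$.
\end{proof}

\subsection{Rescaling the metric}

Let $g$ be a metric and $\nabla$ its Levi-Civita connection. Put
$T=g_{ab}\sigma^a\sigma^b$ and $G_\eta=g^{ab}\eta_a\xi_b$. We have
$\cS^k_\delta=\bigoplus_{0\le s\le k/2}\cS^{k,s}_\delta$, where
$\cS^{k,s}_\delta$ consists of the products $|\xi|^{2s}h$ with $h$ harmonic
($Th=0$) of degree $j=k-2s$. Let $\pi$ be the projection onto harmonic
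polynomials along multiples of $|\xi|^2$. Then
\begin{equation}\label{harm}
\pi G_\eta h=G_\eta h-\frac{|\xi|^2\sigma(\eta)h}{n+2j-2},\qquad
T(|\xi|^{2s}h)=2s(n+2j+2s-2)|\xi|^{2s-2}h .
\end{equation}
Terms containing $\sigma(\eta)h$ are read as zero when $j=0$. It follows that
$\sigma=\sigma_++\sigma_-$, where
\begin{equation}\label{spm}
\begin{aligned}
\sigma_+(\eta)(|\xi|^{2s}h)&=2s\,|\xi|^{2s-2}\,\pi G_\eta h
 &&\in\cS^{k-1,s-1}_\delta,\\
\sigma_-(\eta)(|\xi|^{2s}h)&=\frac{n+2j+2s-2}{n+2j-2}\,|\xi|^{2s}\sigma(\eta)h
 &&\in\cS^{k-1,s}_\delta .
\end{aligned}
\end{equation}
The maps $\sigma^a_\pm$ are parallel and do not change when $g$ is rescaled.
Put $D_\pm=\sigma_\pm^a\nabla_a$ and, on $\cS^{k,s}_\delta$,
\[
w_+=2s-n\delta,\qquad w_-=n+2(k-s)-2-n\delta .
\]
In every formula below, $w_\pm$ are evaluated on the source space.

A dot denotes the derivative at $\tau=0$ along $e^{2\tau F}g$. With
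$\Upsilon=dF$ we have
\begin{equation}\label{dotnabla}
\dot\nabla^e_{ab}=\Upsilon_a\delta^e_b+\Upsilon_b\delta^e_a-g_{ab}\Upsilon^e .
\end{equation}
By (\ref{varD}), $\dot D=(2k-2+n-n\delta)\sigma(\Upsilon)-G_\Upsilon T$. By
(\ref{harm}) and (\ref{spm}),
$G_\Upsilon T=(n+2j+2s-2)\sigma_+(\Upsilon)+2s\,\sigma_-(\Upsilon)$. Therefore
\begin{equation}\label{fegan}
\dot D_\pm=w_\pm\,\sigma_\pm(\Upsilon).
\end{equation}

For $n\ge3$, the Schouten tensor
$\sP=\frac1{n-2}\big(\mathrm{Ric}-\frac{\mathrm{Scal}}{2(n-1)}g\big)$ satisfies
$\dot\sP=-\nabla\Upsilon$. For signs $\epsilon,\epsilon'$ put
\[
E_{\epsilon\epsilon'}=D_\epsilon D_{\epsilon'}
 +w_{\epsilon'}\sP_{ab}\sigma^a_\epsilon\sigma^b_{\epsilon'},\qquad
A_{\epsilon\epsilon'}=\Upsilon_a\sigma^a_\epsilon\sigma^b_{\epsilon'}\nabla_b,
\qquad
A'_{\epsilon\epsilon'}=\Upsilon_b\sigma^a_\epsilon\sigma^b_{\epsilon'}\nabla_a .
\]
Since the $\sigma^a$ commute with each other,
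\begin{equation}\label{sym}
A_{++}=A'_{++},\qquad A_{--}=A'_{--},\qquad A_{-+}+A_{+-}=A'_{-+}+A'_{+-}.
\end{equation}
Passing to the target of $D_+$ lowers $w_+$ by $2$ and keeps $w_-$. Passing to
the target of $D_-$ lowers $w_-$ by $2$ and keeps $w_+$. The Schouten term in
$E_{\epsilon\epsilon'}$ cancels the derivative of $\Upsilon$, so (\ref{fegan})
gives
\begin{gather}
\dot E_{\pm\pm}=2(w_\pm-1)A_{\pm\pm},\quad
\dot E_{-+}=w_-A_{-+}+w_+A'_{-+},\quad
\dot E_{+-}=w_+A_{+-}+w_-A'_{+-},\label{dotE}\\
\dot D\,D=(w_+-2)A_{++}+(w_--2)A_{--}+w_-A_{-+}+w_+A_{+-}.\label{dotDD}
\end{gather}

A \emph{block} of an operator is its component
$\cS^{k,s}_\delta\to\cS^{m,s'}_\delta$. For $d=1,2$, the words of length $d$ in
$D_\pm$ occupy the following blocks. We attach a number $w$ to each.
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\text{words}&D_+&D_-&D_+D_+&D_-D_-&D_-D_+,\ D_+D_-\\ \hline
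\text{present if}&s\ge1&j\ge1&s\ge2&j\ge2&s\ge1\\
w&w_+&w_-&2(w_+-1)&2(w_--1)&w_++w_-
\end{array}
\end{equation}
The set $\Sigma_d(k)$ is exactly the set of $\delta$ for which $w=0$ on one of
these blocks.

On $\R^n$ with the flat metric $g_0$, the algebra $\fo(p+1,q+1)$ is spanned by
translations, $\fo(p,q)$, the Euler field and the fields
$K_c=\langle c,x\rangle x-\frac12|x|^2c^\sharp$, where $c$ is a covector. Since
$L_{K_c}g_0=2\langle c,x\rangle g_0$, any combination $\phi$ of words in
$D_\pm$ satisfies
\begin{equation}\label{Kc}
[L_{K_c},\phi]=\dot\phi\quad\text{with }\Upsilon=c .
\end{equation}

\section{Conformal Schwarzian derivatives}

\subsection{Two cocycles attached to a connection}

For $d=1$ put $\omega_1^\nabla(\ell)=I_\ell$. For $d=2$ and $k\ge3$ put
\begin{equation}\label{omega2}
\omega_2^\nabla(\ell)=\Lambda_\ell D
+\tfrac23(\nabla_c\ell^e_{ab})\,\xi_e\sigma^a\sigma^b\sigma^c
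+(1-\delta)(\nabla_a\ell_b)\,\sigma^a\sigma^b .
\end{equation}
For $k=2$ this expression is divisible by $1-\delta$, and we remove that
factor: $\omega_2^\nabla(\ell)=I_\ell D+(\nabla_a\ell_b)\sigma^a\sigma^b$.
Define
\[
\Omega_d(\nabla',\nabla)=\tfrac12\big(\omega_d^{\nabla}+\omega_d^{\nabla'}\big)
(\nabla'-\nabla)\in\cD .
\]
This operator has order less than $d$.

\begin{lem}\label{closed}
One has $\Omega_d(\nabla'',\nabla)=\Omega_d(\nabla'',\nabla')+\Omega_d(\nabla',\nabla)$.
The derivative of $\Omega_d(\nabla',\nabla)$ with respect to $\nabla'$ is
$\omega_d^{\nabla'}$.
\end{lem}

\begin{proof}
We have $\omega_d^{\nabla+v}(\ell)=\omega_d^\nabla(\ell)+B(v,\ell)$ with $B$
bilinear. It suffices to show that $B$ is symmetric, for then
$\Omega_d(\nabla+v,\nabla+\ell)=V(v)-V(\ell)$ with
$V(\ell)=\omega_d^\nabla(\ell)+\frac12B(\ell,\ell)$. For $d=1$, $B=0$. For
(\ref{omega2}),
\[
B(v,\ell)=\Lambda_\ell\Lambda_v
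+\tfrac23\big(v^e_{ia}\ell^i_{bc}-2\ell^e_{ia}v^i_{bc}\big)\xi_e\sigma^a\sigma^b\sigma^c
-(1-\delta)\ell_iv^i_{ab}\sigma^a\sigma^b .
\]
Let $\Lambda_\ell\cdot\Lambda_v$ be the product with all factors $\xi$ written
on the left. It is symmetric in $\ell,v$, and
\[
\Lambda_\ell\Lambda_v=\Lambda_\ell\cdot\Lambda_v
+2\ell^e_{ia}v^i_{bc}\,\xi_e\sigma^a\sigma^b\sigma^c
+(1-\delta)\ell_iv^i_{ab}\sigma^a\sigma^b .
\]
Hence $B(v,\ell)=\Lambda_\ell\cdot\Lambda_v+
\frac23(v^e_{ia}\ell^i_{bc}+\ell^e_{ia}v^i_{bc})\xi_e\sigma^a\sigma^b\sigma^c$,
which is symmetric. For $k=2$, divide by $1-\delta$ and use continuity in
$\delta$.
\end{proof}

Thus $f\mapsto\Omega_d(f^*\nabla,\nabla)$ is a cocycle. Replacing $\nabla$ by
$\nabla'$ adds the coboundary of $\Omega_d(\nabla',\nabla)$. On $\R^n$ its
derivative is the cocycle $\fc_d(X)=\omega_d^\nabla(L_X\nabla)$, which vanishes
on affine fields. For quadratic $X$,
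\begin{equation}\label{cquad}
\fc_1(X)=I_X,\qquad \fc_2(X)=\Lambda_XD\quad(k\ge3),\qquad
\fc_2(X)=I_XD\quad(k=2).
\end{equation}

\begin{lem}\label{nontriv}
Let $k\ge2$. There is no constant $\mu$ such that $\fc_d(X)=\mu[L_X,D^d]$ for
all quadratic $X$. The cocycle $\fc_d$ is not a coboundary on any non-empty
open set.
\end{lem}

\begin{proof}
We have $\fc_1(X_0)=0$ and $[L_{X_0},D]\ne0$. Modulo $\xi_2$, we have
$\fc_2(X_0)\equiv0$ and $[L_{X_0},D^2]\not\equiv0$. So $\mu=0$, contradicting
(\ref{cquad}). If $\fc_d=\partial\phi$ on a connected open set, then $\phi$
commutes with affine fields, so $\phi=\mu D^d$ by Lemma~\ref{inv}.
\end{proof}

\subsection{Main definition}

Let $n\ge3$ and let $(k,m,\delta)$ be admissible. Define $\Phi_d^g\in\cD$ on
each $\cS^{k,s}_\delta$ as follows, omitting the blocks that are not present
according to (\ref{table}):
\begin{align}
\Phi_1^g&=\frac n{w_+}D_++\frac n{w_-}D_-,\notag\\
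\Phi_2^g&=\frac{w_+-2}{2(w_+-1)}E_{++}+\frac{w_--2}{2(w_--1)}E_{--}
+\frac{w_-E_{-+}+w_+E_{+-}}{w_++w_-}-\Theta(\sP)\qquad(k\ge3).\label{Phi2}
\end{align}
Here, for a symmetric tensor $v_{ab}$,
\[
\Theta(v)=\Big(\tfrac43(k-2)+n(1-\delta)\Big)v_{ab}\sigma^a\sigma^b
-\tfrac23\,g^{ea}v_{ab}\,\xi_e\sigma^bT .
\]
For $k=2$ we again remove the factor $1-\delta$, which gives
\[
\Phi_2^g=\frac{n}{2(n+1-n\delta)}E_{--}+\frac n{n+2-2n\delta}E_{-+}
-n\,\sP_{ab}\sigma^a\sigma^b .
\]
Admissibility says that no denominator vanishes. For metrics $g,g'$ with
Levi-Civita connections $\nabla,\nabla'$, put
\begin{equation}\label{maindef}
\cC_d(g',g)=\Omega_d(\nabla',\nabla)-\Phi_d^{g'}+\Phi_d^g,\qquad
\cC_d(f)=\cC_d(f^*g,g).
\end{equation}

\begin{thm}\label{exist}
Let $(M,g)$ be any pseudo-Riemannian manifold of dimension $n\ge3$, and let
$(k,m,\delta)$ be admissible.

{\rm(i)} The map $f\mapsto\cC_d(f)$ is a non-trivial cocycle with values in
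$\cD$.

{\rm(ii)} The operator $\cC_d(g',g)$ depends only on the conformal classes of
$g'$ and $g$.

{\rm(iii)} The operator $\cC_d(f)$ vanishes on an open set if and only if
$f^*g$ is pointwise proportional to $g$ there. (The factor can be negative only
if $p=q$.)
\end{thm}

\begin{proof}
(i) The map differs from $f\mapsto\Omega_d(f^*\nabla,\nabla)$ by a coboundary.
To see that the latter is non-trivial, replace $\nabla$ by a connection that is
flat in one chart, differentiate along flows supported in that chart, and apply
Lemma~\ref{nontriv}.

(ii) We claim that
\begin{equation}\label{key}
\dot\Phi_d=\omega_d^\nabla(\dot\nabla).
\end{equation}
For $d=1$ both sides equal $n\sigma(\Upsilon)$, by (\ref{dotnabla}) and
(\ref{fegan}). For $d=2$ and $k\ge3$, inserting (\ref{dotnabla}) in
(\ref{omega2}) gives
$\omega_2^\nabla(\dot\nabla)=\dot DD+\Theta(\nabla\Upsilon)$. The variation of
$-\Theta(\sP)$ is $\Theta(\nabla\Upsilon)$. By (\ref{dotE}), the first two terms
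of (\ref{Phi2}) give the first two terms of (\ref{dotDD}). By (\ref{dotE}) and
(\ref{sym}),
\begin{align*}
w_-\dot E_{-+}+w_+\dot E_{+-}
&=w_-^2A_{-+}+w_+^2A_{+-}+w_+w_-(A_{-+}+A_{+-})\\
&=(w_++w_-)(w_-A_{-+}+w_+A_{+-}),
\end{align*}
which gives the last two. For $k=2$, divide by $1-\delta$ and use continuity.
This proves (\ref{key}).

By (\ref{key}) and Lemma~\ref{closed}, $\cC_d(e^{2\tau F}g',g)$ has zero
derivative for every $\tau$. Since $\cC_d(g',g)=-\cC_d(g,g')$, this proves
(ii).

(iii) The ``if'' part follows from (ii), because $\nabla$ and $\Phi_d^g$ are
unchanged under $g\mapsto-g$. Conversely, suppose that $\cC_d(f)=0$ near $x$.
Since $\Omega_d$ has order less than $d$, the operators $\Phi_d^g$ and
$\Phi_d^{f^*g}$ have the same principal symbol at $x$. Write $(f^*g)_x=u^*g_x$
with $u\in\mathrm{GL}(T_xM)$. Then $u$ belongs to the stabilizer of the
principal symbol of $\Phi_d^g$.

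This stabilizer contains $\Og(p,q)$ and the scalars, and
$\gl_n/(\fo(p,q)\oplus\R)$ is an irreducible $\Og(p,q)$-module. So its Lie
algebra is $\fo(p,q)\oplus\R$ or $\gl_n$. In the second case
$\Phi_d^{g_0}=\mu D^d$ on $\R^n$. By (\ref{Kc}) and (\ref{key}), the
$\gl_n$-equivariant map $X\mapsto\fc_d(X)-\mu[L_X,D^d]$ then kills every $K_c$.
The quadratic fields are the sum of two non-isomorphic irreducible modules, the
divergence-free fields and the multiples of the Euler field, and $K_c$ lies in
neither for $c\neq0$. So the map kills all quadratic fields, contrary to
Lemma~\ref{nontriv}.

Hence $u$ normalizes $\fo(p,q)$. The form $u^*g_x$ is then
$\fo(p,q)$-invariant, and so proportional to $g_x$.
\end{proof}

\section{Cohomology and uniqueness of the Schwarzian derivatives}

\subsection{Cocycles on $\Vect(\R^n)$}

A cocycle $\fc:\Vect(\R^n)\to\cD$ is \emph{differentiable} if $\fc(X)$ is a
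differential expression in $X$. It is then determined by its values on
polynomial fields. The kernel of a cocycle is a subalgebra, and the cocycle is
equivariant under its kernel. Let $\cD^{\rm hom}\subset\cD$ be the
finite-dimensional space of homogeneous operators of order $d$ with constant
coefficients. It is zero if $d<0$.

\begin{pro}\label{vect}
Let $n\ge2$, and let $\fc$ be a differentiable cocycle that vanishes on
translations and on the Euler field. Then $\fc=\lambda\fc_d+\partial\phi$ with
$\lambda\in\R$ and $\phi\in\cD^{\rm hom}$. The first term is absent unless
$d\in\{1,2\}$.
\end{pro}

\begin{proof}
\emph{Step 1: reduction to quadratic fields.} If $X$ is homogeneous of degree
$i+1$, equivariance under the Euler field shows that the value of $\fc(X)$ at
the origin is homogeneous of order $d-i$. In particular $\fc=0$ if $d<0$. For
linear $X$ we have $\fc(X)\in\cD^{\rm hom}$. By Whitehead's lemma for
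$\mathfrak{sl}_n$, we may subtract a coboundary and assume that $\fc$ vanishes
on all affine fields. If $d=0$ this gives $\fc=0$.

Let $d\ge1$ and put $r=d-1$. For $n\ge2$, the fields of degree at most two
generate all polynomial fields \cite{Fu}. So $\fc$ is determined by its values
on quadratic $X$. These values have constant coefficients, and by Weyl's theorem
\[
\fc(X)=(\alpha N_X+\beta I_X)D^r+\gamma J_XD^{r-1},
\]
where the last term is absent for $d=1$. If $m=0$, then $N_XD^r=0$ and we take
$\alpha=0$. Put $\beta'=\beta-(1-\delta)\alpha$. For $d=1$ we get
$\fc=\alpha\,\partial D+\beta'\fc_1$. For $d\ge2$, by (\ref{Dr}) we may subtract
a multiple of $\partial(D^d)$ and assume $\gamma=0$.

\emph{Step 2: a commuting pair.} The field
$Y_0=\frac12(x^1)^2\partial_1+x^1x^2\partial_2$ commutes with $X_0$. With
$\rho'=\sigma^2$,
\[
N_{Y_0}=\xi_1\rho^2+2\xi_2\rho\rho',\qquad I_{Y_0}=2\rho,\qquad
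J_{Y_0}=\rho^2\partial_1+2\rho\rho'\partial_2 .
\]
The map $X\mapsto W_X=\alpha N_X+\beta I_X$ is itself a cocycle, because
$X\mapsto L_X\nabla$ is one. So the identity
$[L_{X_0},\fc(Y_0)]=[L_{Y_0},\fc(X_0)]$ reduces to
$W_{Y_0}[L_{X_0},D^r]=W_{X_0}[L_{Y_0},D^r]$. The operator $N_{X_0}$ commutes
with $N_{Y_0}$ and $I_{Y_0}$. By (\ref{Dr}) we obtain, on $\cS^k_\delta$,
\begin{equation}\label{pair}
2r\beta'\xi_2\rho^3D^{r-1}+\tbinom r2
\Big(\alpha(\xi_1\partial_2-\xi_2\partial_1)\rho^4+2\beta\rho^3\partial_2\Big)D^{r-2}=0 .
\end{equation}

Let $d=2$. If $k\ge3$, then (\ref{pair}) gives $\beta'=0$, so
$\fc=\alpha\fc_2$ by (\ref{cquad}). If $k=2$, then $\fc=\beta\fc_2$.

Let $d\ge3$. We must show that $\alpha=\beta=0$. Applying (\ref{pair}) to
$e^{\langle\eta,x\rangle}\langle u,\xi\rangle^k$ and cancelling common factors
gives
\[
4m\beta'\xi_2\langle u,\eta\rangle+(r-1)\Big(m\alpha(\xi_1\eta_2-\xi_2\eta_1)u^1
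+2\beta\eta_2\langle u,\xi\rangle\Big)=0 .
\]
The coefficients of $\xi_1\eta_2u^1$ and $\xi_2\eta_1u^1$ give
\begin{equation}\label{two}
m\alpha+2\beta=0,\qquad m\big(4\beta'-(r-1)\alpha\big)=0 .
\end{equation}
It is therefore enough to show that $\beta=0$. This is clear if $m=0$. If
$n\ge3$, it follows from the coefficient of $\xi_3\eta_2u^3$. If $m\ge1$ and
$\delta=1$, then $\beta'=\beta$, and (\ref{two}) gives $(2m+r-1)\alpha=0$ and so
$\beta=0$.

\emph{Step 3: $n=2$ and $d\ge3$.} It remains to show that $(1-\delta)\beta=0$.
Take $X=e^{\langle a,x\rangle}\partial_2$ and
$Y=e^{\langle a',x\rangle}\partial_2$ with $a'_2=0$. We let all operators act on
$e^{\langle b,x\rangle}h(\xi)$ and omit the exponentials. Put $y=\sigma(a)$,
$y'=\sigma(a')$ and $t=\sigma(b)$. Then $L_X$ acts as $b_2+\delta a_2-\xi_2y$,
and
\[
[y,\xi_2]=a_2,\qquad[y',\xi_2]=0,\qquad[t,\xi_2]=b_2 .
\]
By affine equivariance and Weyl's theorem, $\fc(X)$ acts as
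$\xi_2Q_0(y,t)+H(y,t)$, where $H=a_2Q_1+b_2Q_2$ and, by our normalizations,
\[
Q_1=\beta yt^r+\beta_2y^2t^{r-1}+\beta_3y^3t^{r-2}+O(y^4),\qquad
Q_2=\gamma_3y^3t^{r-2}+O(y^4).
\]
We work modulo left multiples of $\xi_2$ and modulo terms of degree at least
four in $(y,y')$. Writing $H^+=H(y,t+y')$, we find
\begin{align*}
[L_Y,\fc(X)]&\equiv(a_2+b_2)H-b_2H^++y'(a_2\partial_y+b_2\partial_t)H^+,\\
[L_X,\fc(Y)]&\equiv-a_2(b_2+\delta a_2)\gamma_3y'^3t^{r-2},\\
\fc([Y,X])&\equiv a_2H(y+y',t).
\end{align*}
The first line minus the second equals the third. Taking
$h=\langle u,\xi\rangle^k$ shows that $a_2,b_2,y,y',t$ may be treated as
independent variables. The coefficients of $a_2^2y'^2$, $a_2^2yy'^2$,
$a_2^2y'^3$ and $a_2b_2yy'^2$ give
\[
r\beta=\beta_2,\qquad2(r-1)\beta_2=3\beta_3,\qquad
\tbinom r2\beta+\delta\gamma_3=\beta_3,\qquad\tbinom r2\beta=3\gamma_3 .
\]
Eliminating $\beta_2,\beta_3,\gamma_3$ gives $\binom r2(1-\delta)\beta=0$, as
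required.
\end{proof}

\subsection{The exceptional weights}

\begin{lem}\label{obstr}
Let $n\ge3$, $d\in\{1,2\}$ and $\phi\in\cD^{\rm hom}$.

{\rm(i)} If $\delta\notin\Sigma_d(k)$ and $\partial\phi$ vanishes on
$\fo(p+1,q+1)$, then $\phi=0$.

{\rm(ii)} If $\delta\in\Sigma_d(k)$, then $\fc_d-\partial\phi$ does not vanish
on $\fo(p+1,q+1)$.
\end{lem}

\begin{proof}
In both parts we may assume that $\phi$ commutes with $\fo(p,q)$. Write
$\phi(\eta)$ for its symbol. Then $\phi(\eta)\langle u,\xi\rangle^k$ is an
invariant polynomial in three vectors, of even total degree $2k$. By Weyl's
theorem it is a polynomial in their scalar products, since a determinant can
occur only for $n=3$ and has odd degree. Thus $\phi$ is $\Og(p,q)$-invariant.

By the same theorem, each block of $\phi(\eta)$, viewed as a map between
harmonic polynomials, is a combination of $\pi G_\eta$ and $\sigma(\eta)$ if
$d=1$. If $d=2$, it is a combination of $\pi G_\eta^2$, $\sigma(\eta)^2$,
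$\pi G_\eta\sigma(\eta)$ and $|\eta|^2$. By (\ref{harm}),
\begin{equation}\label{lap}
\sigma(\eta)\pi G_\eta h=|\eta|^2h+\mathrm{const}\cdot\pi G_\eta\sigma(\eta)h .
\end{equation}
With (\ref{spm}), this shows that $\phi$ is, block by block, a combination of
the words in (\ref{table}). Now apply (\ref{Kc}), (\ref{fegan}) and
(\ref{dotE}), and evaluate symbols at $\eta=c$. Both $A_{\epsilon\epsilon'}$ and
$A'_{\epsilon\epsilon'}$ become $\sigma_\epsilon(c)\sigma_{\epsilon'}(c)$. So on
each block
\begin{equation}\label{diag}
[L_{K_c},\phi](c)=w\,\phi(c),
\end{equation}
with $w$ as in (\ref{table}). This proves (i).

For (ii), it suffices by (\ref{diag}) to find a block with $w=0$ on which
$\fc_d(K_c)(c)\ne0$. Take $c$ non-null. The maps $\sigma_\pm(c)$ and
$\sigma_\pm(c)^2$ are non-zero whenever their blocks are present. For
$\sigma_+$ this holds because $G_c$ is prime to $|\xi|^2$, and for $\sigma_-$ it
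is clear from (\ref{spm}).

If $d=1$, then $\fc_1(K_c)=n\sigma_+(c)+n\sigma_-(c)$, and we are done. If
$d=k=2$, the blocks of $\fc_2(K_c)(c)=n\sigma(c)^2$ are $n\sigma_-(c)^2$ and
$n\sigma_-(c)\sigma_+(c)$. The latter is non-zero by (\ref{lap}).

If $d=2$ and $k\ge3$, then by (\ref{cquad}) and (\ref{dotDD}) the blocks are
\[
(w_+-2)\sigma_+(c)^2,\qquad(w_--2)\sigma_-(c)^2,\qquad
w_-\sigma_-(c)\sigma_+(c)+w_+\sigma_+(c)\sigma_-(c).
\]
The first two are non-zero when $w_+=1$ and $w_-=1$, respectively. The
condition $w_++w_-=0$ does not depend on $s$. If it holds, choose $s\ge1$ with
$j\ge1$. Then $w_--w_+=n+2j-2>0$, so $w_-\ne0$. Since $n-1\ge2$, there is a
harmonic $h\ne0$ of degree $j$ with $\sigma(c)h=0$. By (\ref{spm}) and
(\ref{lap}), the third block maps $|\xi|^{2s}h$ to a non-zero multiple of
$|c|^2|\xi|^{2s-2}h$.
\end{proof}

\subsection{From the group to the Lie algebra}

Call a cocycle $C$ \emph{local} if $C(f)$ vanishes on every open set on which
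$f=\id$. Conformal cocycles are local. By the cocycle identity, the germ of a
local cocycle $C(f)$ at $x$ depends only on the germ of $f$ at $x$.

Let $U$ be a chart onto a ball centred at $0$. Every orientation-preserving
germ of a diffeomorphism between points of $U$ extends to a diffeomorphism with
compact support in $U$. So a local cocycle is defined on all such germs.

\begin{lem}\label{reg}
Let $C$ be a local cocycle that vanishes on germs of translations in $U$. Then,
on orientation-preserving germs in $U$, the coefficients of $C(f)$ at $x$ are
smooth functions of finitely many derivatives of $f$ at $x$. Hence
$\fc(X)=\frac d{d\tau}\big|_{0}C(\exp\tau X)$ is a translation-invariant
differentiable cocycle. If $\fc=0$, then $C$ vanishes on all these germs.
\end{lem}

\begin{proof}
For a germ $f$ fixing $0$, let $\theta(f)$ be the value of $C(f)$ at $0$. Then
$\theta$ is a cocycle with values in the fibre $\cD_0$ of differential
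operators at $0$. The value of $C(f)$ at $x$ is $\theta(f_x)$, where
$f_x(z)=f(x+z)-f(x)$.

Suppose that $f-\id$ is flat at $0$. Let $\chi$ be smooth on $\R^n\setminus0$
and homogeneous of degree $0$, equal to $1$ near one ray and to $0$ near
another. Then $h=\id+\chi\cdot(f-\id)$ is the germ of a diffeomorphism. We have
$C(h)=C(f)$ along the first ray and $C(h)=0$ along the second. Continuity of
the coefficients at $0$ gives $\theta(f)=\theta(h)=0$. So $\theta$ is a cocycle
on the group $\mathcal G$ of orientation-preserving infinite jets at $0$. With
the topology of convergence of Taylor coefficients, $\mathcal G$ is connected
and metrizable.

Let $f_i\to\id$ in $\mathcal G$. Fix disjoint balls that avoid $0$ and converge
to it, with centres $x_i$. After passing to a subsequence of $(f_i)$, Borel's
construction gives maps $\psi_i$ supported in the $i$-th ball, with Taylor
series $f_i-\id$ at $x_i$ and with $\|\psi_i\|_{C^i}\le2^{-i}$. The map
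$h=\id+\sum\psi_i$ is smooth, and $h-\id$ is flat at $0$. For large $i$, the
value of $C(h)$ at $x_i$ is $\theta(f_i)$. So along this subsequence the
$\theta(f_i)$ have bounded order and tend to $\theta(h)=0$.

It follows that $\theta$ has bounded order on a neighbourhood of $\id$ and is
continuous at $\id$. This neighbourhood generates $\mathcal G$, so $\theta$
takes values in a finite-dimensional submodule of $\cD_0$. It thus defines a
continuous affine representation of $\mathcal G$ of finite dimension. A Lie
group has no small subgroups, while every neighbourhood of $\id$ in
$\mathcal G$ contains all jets tangent to $\id$ to some finite order. So the
representation factors through a finite jet group, on which it is continuous
and hence smooth. That group is connected, so $\theta$ is determined by its
derivative.
\end{proof}

\subsection{The classification}

\begin{thm}\label{class}
Let $M$ be conformally flat of dimension $n\ge3$. Let $k,m\ge0$ and
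$\delta\in\R$ be arbitrary, and let $C:\Diff(M)\to\cD$ be a conformal cocycle.

{\rm(i)} If $(k,m,\delta)$ is admissible, then $C=\lambda\cC_d$ for a constant
$\lambda$.

{\rm(ii)} Otherwise $C$ is a coboundary.
\end{thm}

\begin{proof}
Cover $M$ by conformal charts $U$ onto balls. In each of them,
Lemma~\ref{reg} gives a differentiable cocycle $\fc$ that vanishes on
$\fo(p+1,q+1)$. By Proposition~\ref{vect},
$\fc=\lambda_U\fc_d+\partial\phi_U$ with $\phi_U\in\cD^{\rm hom}$. If
$d\in\{1,2\}$ and $\delta\in\Sigma_d(k)$, then $\lambda_U=0$ by
Lemma~\ref{obstr}(ii). If $k=d=1$ and $\delta\ne1$, then
$\fc_1=(1-\delta)^{-1}\partial D$. After changing $\phi_U$ we therefore have
\begin{equation}\label{local}
\fc=\lambda_U\,\mathfrak C_d+\partial\phi_U ,
\end{equation}
where $\mathfrak C_d=\fc_d-\partial\Phi_d^{g_0}$ is the derivative of $\cC_d$.
The first term is present only for admissible triples. For such triples
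$\phi_U=0$, by Lemma~\ref{obstr}(i).

We now glue, as in \cite{LO}. In the special cases, subtract from $\phi_U$ a
multiple of the invariant operator $D^d$ so that its symbol has zero trace.
This condition does not depend on the chart. On an overlap $U\cap V$,
Lemma~\ref{nontriv} gives $\lambda_U=\lambda_V$, and then Lemma~\ref{inv} gives
$\phi_U=\phi_V$. We obtain a constant $\lambda$ and a global operator $\phi$.
By Lemma~\ref{reg}, the local cocycle $C'=C-\lambda\cC_d-\partial\phi$ vanishes
on orientation-preserving germs in each chart. In particular it vanishes on
diffeomorphisms with compact support in a chart.

Let $f\in\Diff(M)$, and let $h$ be supported in a small enough neighbourhood of
a point. Then $h'=fhf^{-1}$ is also supported in a chart, and $fh=h'f$ gives
$h^*C'(f)=C'(f)$. By Lemma~\ref{inv}, $C'(f)=0$ outside the special cases.

In the special cases $C'(f)=\chi(f)D^d$ for a homomorphism
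$\chi:\Diff(M)\to\R$. Composing $f$ with diffeomorphisms supported in charts,
we may assume that $f$ fixes a point. Then $f^2$ preserves the orientation at
that point, so $2\chi(f)=\chi(f^2)=0$. Thus $C'=0$ in all cases.
\end{proof}

Let $\mathbb S^{p,q}=(S^p\times S^q)/\pm$ be the conformal compactification of
$(\R^n,g_0)$. For $q=0$ it is the sphere. Relative cohomology means the space
of cocycles that vanish on the subgroup or subalgebra, modulo the coboundaries
among them.

\begin{cor}\label{relative}
Let $n\ge3$. The space
$\mathrm H^1_{\rm diff}(\Vect(\R^n),\fo(p+1,q+1);\cD)$ is $\R$ for admissible
triples and $0$ for all others. Outside the special cases, the same is true of
the abstract group cohomology
$\mathrm H^1(\Diff(\mathbb S^{p,q}),\Og(p+1,q+1);\cD)$.
\end{cor}

\begin{proof}
The first statement follows from (\ref{local}) and Lemma~\ref{nontriv}. For the
second, let $C$ vanish on $\Og(p+1,q+1)$. If $f=\id$ on an open set $U$, then
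$f$ commutes with every $h$ supported in $U$. The cocycle identity gives
$h^*C(f)=C(f)$ on $U$, so $C(f)=0$ on $U$ by Lemma~\ref{inv}. Thus $C$ is local.
By Liouville's theorem, every conformal germ is the germ of an element of
$\Og(p+1,q+1)$. So $C$ is conformal, and Theorems~\ref{exist} and~\ref{class}
apply.
\end{proof}

The flat case also controls all universal formulas on curved manifolds. By a
\emph{natural Schwarzian} we mean a rule that assigns an operator
$\cR(g',g)\in\cD$ to each pair of metrics of signature $(p,q)$ on an
$n$-manifold, subject to three conditions. It commutes with pull-back by open
embeddings, it depends only on the two conformal classes, and
$\cR(g'',g)=\cR(g'',g')+\cR(g',g)$.

\begin{cor}\label{natural}
Let $n\ge3$. Every natural Schwarzian has the form
\[
\cR(g',g)=\lambda\,\cC_d(g',g)+\phi^{g'}-\phi^g,
\]
where $\phi^g\in\cD$ is a natural conformally invariant operator. The first
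term is absent unless $(k,m,\delta)$ is admissible.
\end{cor}

\begin{proof}
Apply Theorem~\ref{class} on $\R^n$ to the cocycle $f\mapsto\cR(f^*g_0,g_0)$.
We get $\lambda$ and $\phi$ such that $\cR'=\cR-\lambda\cC_d$ satisfies
$\cR'(f^*g_0,g_0)=f^*\phi-\phi$. This holds for all local diffeomorphisms of
$\R^n$, since their germs extend to global ones. In a chart $\psi$ of an
arbitrary $(M,g)$, put
\[
\phi^g=\cR'(g,\psi^*g_0)+\psi^*\phi .
\]
By the preceding identity and additivity, this does not depend on $\psi$. So
$\phi^g$ is natural and conformally invariant, and
$\cR'(g',g)=\phi^{g'}-\phi^g$.
\end{proof}

\begin{rmk}\label{correction}
By Theorem~\ref{class}, the non-triviality asserted in \cite[Theorem 3.1]{B1}
fails at $\delta=1+\frac2n$, and that asserted in \cite[Theorem 3.2]{B1} fails
at $\delta=1+\frac1n$. The first failure can be seen directly. Up to a
coboundary and a constant factor, the cocycle in question is
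$N_\ell-\frac2nI_\ell$ with $\ell=f^*\nabla-\nabla$. At $\delta=1+\frac2n$ this
equals $f^*D-D$, by (\ref{varD}).
\end{rmk}

\begin{rmk}
Flatness cannot be dropped from Theorem~\ref{class}. If $g$ is Riemannian and
its Weyl tensor $W$ vanishes nowhere, then the metric $|W|_g\,g$ is conformally
invariant. For its connection, $\Omega_d(f^*\nabla,\nabla)$ is a non-trivial
conformal cocycle for every $k\ge2$ and every $\delta$.
\end{rmk}

\section{Appendix: surfaces}

In dimension two the metric does not determine a Schouten tensor. A
\emph{M\"obius structure} \cite{Ca} (see also \cite{OS}) supplies one. It
assigns to each metric $g$ of a conformal class a symmetric tensor $\sP$ whose
trace is the Gauss curvature $\kappa$, in such a way that
$\dot\sP=-\nabla\Upsilon$. Every conformal surface has such a structure. The
structure is \emph{flat} if it is locally isomorphic to $(\R^2,g_0)$ with
$\sP=0$. A cocycle is \emph{M\"obius} if $C(f)$ vanishes on every open set on
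which $f$ preserves the structure. Put
\[
\Sigma'_1(k)=\{1,2,\dots,k\},\qquad\Sigma'_2(2)=\{1,\tfrac32\},\qquad
\Sigma'_2(k)=\{\tfrac32,\tfrac52,\dots,k-\tfrac12\}\quad(k\ge3).
\]
These are the sets $\Sigma_d(k)$ for $n=2$, except that $k/2$ has been removed
from $\Sigma_2(k)$ when $k\ge4$ is even.

\begin{thm}\label{surf}
Let $n=2$.

{\rm(i)} If $k\ge2$, $d\in\{1,2\}$ and $\delta\notin\Sigma'_d(k)$, every
M\"obius surface carries a non-trivial M\"obius cocycle $\cC_d$ that depends
only on the structure. If the structure is flat, every M\"obius cocycle is
cohomologous to a multiple of $\cC_d$ for these triples, and is a coboundary
for all other triples.

{\rm(ii)} A conformal surface carries a non-trivial conformal cocycle if and
only if
\[
k\ge2,\quad m=k-1,\quad\delta\notin\{1,\dots,k\},
\qquad\text{or}\qquad(k,m,\delta)=(3,1,1).
\]
This cocycle is unique up to a factor and a coboundary. For the triple
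$(3,1,1)$ it is given by {\rm(\ref{maindef})} with
\begin{equation}\label{spor}
\Phi_2^g=\tfrac13D_-D_-+D_-D_+-\tfrac13\kappa\,T .
\end{equation}
\end{thm}

\begin{proof}
We use null coordinates $z,\bar z$, with dual fibre coordinates $\xi,\bar\xi$.
They are complex conjugate in definite signature, and real and independent in
signature $(1,1)$.

(i) For $\delta\notin\Sigma_d(k)$, the definition (\ref{maindef}) and the
proofs of Theorem~\ref{exist}(i), (ii) apply unchanged. Let $d=2$, let $k\ge4$
be even, and let $\delta=k/2$. Replace the third term of (\ref{Phi2}) by
$\frac12(E_{-+}+E_{+-})$. By (\ref{dotE}) and (\ref{sym}), its variation
differs from the required $w_-A_{-+}+w_+A_{+-}$ by
\[
\tfrac14(w_+-w_-)\big(A_{-+}+A'_{-+}-A_{+-}-A'_{+-}\big).
\]
If $j=0$, then $w_+=w_-$. If $j\ge2$, the source is spanned by
$\xi^{s+j}\bar\xi^s$ and $\xi^s\bar\xi^{s+j}$. On these monomials $\sigma_+$
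differentiates the variable with the smaller exponent and $\sigma_-$ the other,
so $\sigma_-(\eta)\sigma_+(\eta)=\sigma_+(\eta)\sigma_-(\eta)$. By polarization
the bracket vanishes. Since $j$ is even, (\ref{key}) holds, and we obtain
$\cC_2$ in this case too.

Lemma~\ref{obstr}(ii) remains true with $\Sigma'_d(k)$ in place of
$\Sigma_d(k)$. Only two points of its proof change. First, we make $\phi$
invariant under $\Og(p,q)$ by averaging over the finitely many components of
this group. Second, for $k\geq3$ the block with $w=w_++w_-$ is now needed only
for odd $k$. We then take $j=1$, for which the required $h$ exists.

In a flat M\"obius chart we therefore obtain (\ref{local}), possibly with
$\phi_U\ne0$. The gluing in the proof of Theorem~\ref{class} applies unchanged.

(ii) The cocycle $\cC_1$ does not involve $\sP$. Consider $(3,1,1)$. On
$\cS^{3,0}_1$ we have $w_-=4$ and $T=0$, and the terms of (\ref{Phi2})
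containing $\sP$ cancel. On $\cS^{3,1}_1$ we have $w_+=0$ and $w_-=2$. For
linear $h$,
\[
\sP_{ab}\sigma^a\sigma^b(|\xi|^2h)=2\kappa h+4g^{ea}\sP_{ab}\xi_e\sigma^bh,
\qquad T(|\xi|^2h)=8h,
\]
so $\Theta(\sP)=\frac13\kappa T$ there. Hence (\ref{Phi2}) reduces to
(\ref{spor}), and $\cC_2$ depends only on the conformal class.

Conversely, every surface is conformally flat, and a conformal cocycle is
M\"obius in each conformal chart. In view of the proof of (i), it remains to
show the following. If $d=2$, $\delta\notin\Sigma'_2(k)$, $\phi\in\cD^{\rm hom}$
and $\fc_2=\partial\phi$ on all polynomial conformal fields, then
$(k,\delta)=(3,1)$.

After complexification we may use $X=X(z)\partial_z$. For $2\le a\le k$,
consider the component of the operators that sends $P\xi^a\bar\xi^{k-a}$ to a
multiple of $\xi^{a-2}\bar\xi^{k-a}$. Since $\phi$ commutes with $z\partial_z$
and $\bar z\partial_{\bar z}$, its component is a multiple of $\partial_z^2$.
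With $\nu=\delta-a$,
\[
[L_X,\partial_z^2]P=-\big((2\nu+1)X''P'+\nu X'''P\big).
\]
For $k=2$, the component of $\fc_2(X)$ is $2(X''P'+X'''P)$. This forces
$2\nu+1=\nu$, that is $\delta=1$, which lies in $\Sigma'_2(2)$. For $k\ge3$, by
(\ref{omega2}) the component is
\[
-a(a-1)\Big((\nu+1)X''P'+\big(\nu+\tfrac{a+1}3\big)X'''P\Big).
\]
Proportionality requires $3\nu^2+(a+1)(2\nu+1)=0$ for every $a=2,\dots,k$. For
$a=2$ this reads $3(\delta-1)^2=0$. For $\delta=1$ it becomes
$(a-2)(a-3)=0$. Hence $\delta=1$ and $k=3$.
\end{proof}

\end{document}
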